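\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\rm Definition}
\newtheorem{example}[theorem]{\rm Example}
\newtheorem{remark}[theorem]{\rm Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
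\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title[Face conductances and corner states]
{Face conductances and corner states for three-dimensional Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three-dimensional insulators with insulating faces of arbitrary direction are studied, with no periodicity imposed on the bulk or on the boundary conditions.
A real number, the face conductance, is attached to each face by an absolutely convergent formula.
The index that counts the corner states between two faces is proved to be the difference of their conductances.
Modulo integers, the conductance is shown to depend only on the bulk. It is identified with the Chern--Simons invariant of the Bloch bundle when the bulk is periodic, and with a real-space trace when the bulk is inversion symmetric.
A bulk-corner correspondence modulo two is deduced for every polyhedral shape and every symmetry that reverses the Hall conductance.
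\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:1}
The bulk-edge correspondence for the quantum Hall effect equates a spectral flow at the edge with a Chern number of the bulk \cite{Hat93}.
Its operator-algebraic proof by Kellendonk, Richter and Schulz-Baldes \cite{KRS02} has two parts.
A connecting homomorphism in $K$-theory carries the bulk class to the edge class, and a trace formula turns this relation into an equality of conductances.
Elbau and Graf \cite{EG02} showed that the equality needs no translation invariance.

For codimension-two corners, also called hinges, the first part is due to Hayashi \cite{Ha18}.
He compressed a periodic Hamiltonian on $\Z^3$ to two half-spaces of slopes $\alpha<\beta$ and to their intersection, and assumed that both half-space operators are gapped.
From the quarter-plane Toeplitz extension of Douglas--Howe and Park \cite{DH71,Pa90} he obtained
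\begin{equation}\label{hayashi}
\delta_0(\I_{\mathrm{Bulk-Edge}}(H))=\I_{\mathrm{Corner}}(H).
\end{equation}
The right side is the spectral flow of the corner Hamiltonians.
The class on the left lies in a $K$-group built from both half-spaces together.
Concave corners and the other Altland--Zirnbauer classes were treated in \cite{Ha19,Ha21}.

Numerical forms of (\ref{hayashi}) are known under restrictions.
Park's index formula \cite{Pa90} requires rational slopes.
The formula of \cite{Ha23} concerns the standard quarter-plane and rational symbols.
That of Ojito, Prodan and Stoiber \cite{OPS24} concerns slowly modulated Hamiltonians in rational geometries.
The same authors \cite{OPS25} constructed a spectral sequence which decides when a crystalline symmetry forces corner states.
It has to be evaluated for each group and geometry, and they evaluate it in quarter-plane, square and cubic geometries.
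For inversion symmetry, Hayashi \cite{Ha25} related corner states to parity eigenvalues for rectangular prisms with the Dirichlet condition, and noted that an extension to other shapes is expected.

Here we consider local Hamiltonians on an arbitrary uniformly discrete subset of $\R^3$.
The codimension-one boundaries, which we call faces, may have any direction and any local boundary condition.
To the Fermi projection $Q$ of a single insulating face we attach a real number $\sigma(Q)$ (Definition~\ref{defsigma}).
Our main result (Theorem~\ref{main}) is that the index of a convex or concave corner between two faces is
\begin{equation}\label{intro}
\Ind=\sigma(Q_2)-\sigma(Q_1).
\end{equation}
In the setting of \cite{Ha18} the left side is the spectral flow.
Thus (\ref{intro}) evaluates (\ref{hayashi}) for all real slopes and splits it into one contribution from each face.
It also covers disorder, magnetic fields, and corner lines that contain no lattice vector.
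A mobility gap is enough to define $\sigma$, and unequal conductances then exclude a mobility gap at the corner (Corollary~\ref{deloc}).

The class of $\sigma(Q)$ in $\R/\Z$ is the same for all faces of a given bulk, and we compute it in two cases.
For a periodic bulk with trivial Bloch bundle it is $\theta/2\pi$, where $\theta$ is the Chern--Simons invariant.
If at least two bands are filled, every value in this class occurs in every direction (Theorem~\ref{CS}).
For an inversion-symmetric bulk, periodic or not, it is the diagonal sum of the inversion operator times the Fermi projection.
More generally, suppose that a symmetry reverses the Hall conductance.
Then the parity of the total index between a face and its image is a bulk invariant, equal to $\theta/\pi$ in the periodic case (Theorem~\ref{symm}).
This holds for all shapes, and gives the three-dimensional extension expected in \cite{Ha25}.
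When a finite symmetry group permutes the faces of a polyhedron freely, we determine all patterns of corner indices that can occur (Corollary~\ref{poly}).

Our basic tool is the $2$-current that Kitaev \cite[Appendix~C]{Ki06} associated with a projection in order to study planar systems and their edges.
It is an instance of Roe's map from cyclic chains to coarse chains \cite{Ro93}.
In three dimensions, after smoothing, this current is a curl-free vector field.
It therefore has a potential, and $\sigma(Q)$ is the jump of this potential across the face.
We work only in dimension three and with the integer-valued corner index.
Torsion invariants of real symmetry classes and corners of higher codimension are left aside.

The picture behind these results comes from physics.
The angle $\theta$ was related to surface Hall effects in \cite{QHZ08,EMV09}.
Olsen et al.\ \cite{OTVS17} derived a surface theorem for periodic slabs from hybrid Wannier functions.
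Teo and Kane \cite{TK10} counted chiral modes semiclassically by the winding of $\theta$, and corner modes are explained by a mismatch of surface conductances in \cite{Sch18,VV18}.
The relation between $\theta$ and parity eigenvalues of Bloch states is due to \cite{HPB11,TZMV12}, and real-space traces of symmetry operators were proposed as invariants in \cite{MH19}.
On the rigorous side, Leung and Prodan \cite{LP18} studied the surface Hall physics of adiabatic cycles and of time-reversal symmetric insulators in a half-space.
To our knowledge, neither (\ref{intro}) nor the two bulk formulas have been proved before for general faces and boundary conditions.

Sect.~\ref{sec:2} develops the analytic tools.
Sect.~\ref{sec:3} defines the face conductance and the corner index and proves (\ref{intro}).
Sect.~\ref{sec:4} contains the bulk formulas, their consequences for symmetric samples, and an example.

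\section{Preliminaries}
\label{sec:2}
We fix a uniformly discrete set $X\subset\R^3$ and a finite-dimensional Hermitian vector space $V$, and put $\HH=l^2(X;V)$.
The kernel of an operator $A$ is written $A(x,y)\in\End(V)$.
We call $A$ {\em on-site} if $A(x,y)=0$ for $x\neq y$.
Bounded functions on $\R^3$ act by multiplication, and $\jx=1+|x|$.
The Fermi level is $0$, and $h$ is the indicator function of $(-\infty,0)$.

\subsection{Local operators}
\label{sec:2.1}
For a non-empty set $S\subset\R^3$, let $\A_S$ consist of the bounded operators $A$ for which there is $\kappa>0$ such that
\begin{equation}\label{local}
\|A(x,y)\|\leq C_N\jx^{\kappa}\bigl(1+|x-y|+d(x,S)\bigr)^{-N}\qquad\text{for every }N.
\end{equation}
Elements of $\A:=\A_{\R^3}$ are called {\em local}.
The factor $\jx^\kappa$ is included, as in \cite{EGS05}, to cover mobility gaps.
Interpolation with $\|A(x,y)\|\leq\|A\|$ shows that if (\ref{local}) holds for one $\kappa>0$, it holds for all $\kappa>0$.
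By the triangle inequality, $\A$ is a unital $*$-algebra and $\A_S$ is a two-sided $*$-ideal, which depends on $S$ only up to finite Hausdorff distance.
The following facts are immediate from (\ref{local}).
\begin{itemize}
\item[(L1)] If $d(x,S)\leq C(1+\max_{i\leq m} d(x,S_i))$ for all $x$, then $\bigcap_{i\leq m}\A_{S_i}\subset\A_S$.
\item[(L2)] Elements of $\A_{\{0\}}$ have absolutely summable kernels, and so are trace class.
\item[(L3)] If a bounded function $\lambda$ is constant on each side of a slab around a plane $\Sigma$, then $[\lambda,A]\in\A_\Sigma$ for all $A\in\A$.
\end{itemize}
We say that $A,B\in\A$ {\em agree on} $O\subsetneq\R^3$ if $A-B\in\A_{\R^3\setminus O}$.
This relation is compatible with sums, products and adjoints.

\begin{lemma}\label{calculus}
Let $A,B\in\A$ be self-adjoint and let $f\in C^\infty(\R)$.
Then $f(A)\in\A$.
If $A-B\in\A_S$, then $f(A)-f(B)\in\A_S$.
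\end{lemma}
\begin{proof}
We may assume that $f$ has compact support.
The Fourier inversion formula gives $\|f(A)-f(A')\|\leq C\|A-A'\|$ for self-adjoint $A'$.
By Jackson's theorem, on any fixed compact interval there are polynomials $p_m$ of degree at most $m$ with $|f-p_m|\leq C_Nm^{-N}$ for all $N$.

Fix $x\in X$ and $m\geq1$.
Let $1_i$ be the indicator function of $\{y : |y-x|\leq im\}$, so that $1_{-1}=0$, and put
\[
Y=\sum_{i=0}^{m-1}(1-1_{i+1})A(1_i-1_{i-1}),\qquad A'=A-Y-Y^*.
\]
The entries of $Y$ are entries $A(w,z)$ with $|z-x|\leq m^2$ and $|w-z|>m$.
Summing their norms gives $\|Y\|\leq C_N\jx m^{-N}$.
For $i<m$, the operator $A'$ maps the range of $1_i$ into that of $1_{i+1}$, so $(1-1_m)p_m(A')1_0=0$.
If $\|Y\|\leq1$, the spectrum of $A'$ lies in a fixed interval, and we obtain
\[
\|(1-1_m)f(A)1_0\|\leq C_N\jx m^{-N}.
\]
If $\|Y\|>1$, the right side is bounded below and the estimate is trivial.
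Choosing the largest $m$ with $m^2<|x-y|$ bounds $f(A)(y,x)$ and proves $f(A)\in\A$.

Now let $2m^2\leq d(x,S)$, and put $B'=A'+(1-1_m)(B-A)(1-1_m)$.
Then
\[
\|B-B'\|\leq2\|Y\|+2\|(B-A)1_m\|\leq C_N\jx m^{-N},
\]
and $p_m(B')1_0=p_m(A')1_0$.
As before, $\|(f(A)-f(B))1_0\|\leq C_N\jx m^{-N}$.
The largest admissible $m$ gives rapid decay in $d(x,S)$.
Together with the first assertion, this proves the second.
\end{proof}

In particular, $h(A)\in\A$ if $A\in\A$ is self-adjoint and invertible.
There is a similar statement in the localized regime.
By a {\em random Hamiltonian} we mean a random self-adjoint operator whose norm and hopping range have deterministic bounds.
Following \cite{AM93}, we say that it has a {\em mobility gap} if there are $s\in(0,1)$ and $C,c>0$ with
\begin{equation}\label{moment}
\EE\|(A-i\eta)^{-1}(x,y)\|^s\leq Ce^{-c|x-y|}\qquad(\eta\in\R\setminus\{0\}).
\end{equation}
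The next lemma is an adaptation of the argument of Aizenman and Graf \cite{AG98}.

\begin{lemma}\label{mobility}
Let $A$ and $B$ be random Hamiltonians with mobility gaps.
Then $h(A)\in\A$ almost surely.
If $(A-B)(x,y)=0$ whenever $d(x,S)$ exceeds a deterministic constant, then $h(A)-h(B)\in\A_S$ almost surely.
\end{lemma}
\begin{proof}
The first assertion is the case $B=1$, $S=\R^3$ of the second.
By H\"older's inequality we may use the same $s$ for $A$ and $B$.
As $\eta\to0$, the operator $-i\eta(A-i\eta)^{-1}$ tends strongly to the projection onto the kernel of $A$.
By (\ref{moment}) this kernel is almost surely zero, and the same holds for $B$.
Hence, weakly,
\[
h(A)-h(B)=-\frac1{2\pi}\int_\R G_\eta\,d\eta,\qquad G_\eta=(A-i\eta)^{-1}(B-A)(B-i\eta)^{-1}.
\]
Put $L(x,y)=|x-y|+d(x,S)$.
Expanding the product and using the Cauchy--Schwarz inequality, we get $\EE\|G_\eta(x,y)\|^{s/2}\leq Ce^{-2c'L(x,y)}$ for some $c'>0$.
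Moreover $\|G_\eta\|\leq C\min(|\eta|^{-1},\eta^{-2})$, and the $(1-s/2)$-th power of this bound is integrable.
Thus $\EE\|(h(A)-h(B))(x,y)\|\leq Ce^{-2c'L(x,y)}$.
It follows that
\[
\sum_{x,y}\jx^{-4}e^{c'L(x,y)}\|(h(A)-h(B))(x,y)\|
\]
has finite expectation.
This gives (\ref{local}) with $\kappa=4$ almost surely.
\end{proof}

\subsection{The Hall field}
\label{sec:2.2}
Fix a smooth radial function $\rho\geq0$ on $\R^3$, of integral one and supported in the unit ball.
For $k=1,2,3$, let $[x_0,\dots,x_k](x)$ be the integral of $y\mapsto\rho(x-y)$ over the oriented affine simplex with vertices $x_0,\dots,x_k$.
We integrate against the vector line element for $k=1$, the vector area element for $k=2$, and the signed volume element for $k=3$.
Degenerate simplices give zero.
For $A_0,\dots,A_k\in\A$, put
\[
\Phi(A_0,\dots,A_k)=\sum_{x_0,\dots,x_k\in X}\tr\bigl(A_0(x_k,x_0)A_1(x_0,x_1)\cdots A_k(x_{k-1},x_k)\bigr)[x_0,\dots,x_k].
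\]
This is a vector field on $\R^3$ for $k=1,2$ and a function for $k=3$.

\begin{lemma}\label{chains}
The field $\Phi(A_0,\dots,A_k)$ is smooth, and a cyclic shift of its arguments multiplies it by $(-1)^k$.
If some $A_i$ lies in $\A_S$, the sum of the absolute values of its terms at $x$ is at most
\begin{equation}\label{decay}
C_N\jx^{1/2}(1+d(x,S))^{-N}\qquad\text{for every }N.
\end{equation}
Moreover,
\begin{align}
\curl\Phi(A_0,A_1,A_2)&=\Phi(A_0A_1,A_2)-\Phi(A_0,A_1A_2)+\Phi(A_2A_0,A_1),\label{stokes2}\\
-\nabla\Phi(A_0,A_1,A_2,A_3)&=\Phi(A_0A_1,A_2,A_3)-\Phi(A_0,A_1A_2,A_3)\label{stokes3}\\
&\quad+\Phi(A_0,A_1,A_2A_3)-\Phi(A_3A_0,A_1,A_2).\notag
\end{align}
\end{lemma}
\begin{proof}
The fields $[x_0,\dots,x_k]$ and each of their derivatives are bounded independently of the simplex.
A simplex with diameter in $[r,r+1)$ contributes at $x$ only if its vertices lie within $r+2$ of $x$.
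There are $O((1+r)^{12})$ such simplices.
By (\ref{local}) with $\kappa=1/8$, each of their coefficients is bounded by $C_N\jx^{1/2}(1+r)^{-N}(1+d(x,S))^{-N}$.
Summing over $r$ proves (\ref{decay}) and the smoothness.
The cyclic symmetry follows by relabelling the vertices.

By Stokes' theorem, both $\curl[x_0,x_1,x_2]$ and $-\nabla[x_0,\dots,x_3]$ are the alternating sums $\sum_i(-1)^i[\dots,\widehat{x_i},\dots]$.
Summation over the omitted vertex multiplies the two adjacent operators.
This gives (\ref{stokes2}) and (\ref{stokes3}).
\end{proof}

\begin{definition}
The {\em Hall field} of a self-adjoint $F\in\A$ is $j_F=-4\pi i\,\Phi(F,F,F)$.
\end{definition}

Reversing a triangle conjugates its coefficient, so $j_F$ is real.
The Hall field is additive under direct sums and vanishes for on-site operators.
It is unchanged when $F$ is replaced by $JFJ^*$ for an on-site isometry $J$.
If $F-F'\in\A_S$, then $j_F-j_{F'}$ obeys the bound (\ref{decay}), by multilinearity.
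Since $\Phi(F,F)=0$, formula (\ref{stokes2}) gives
\begin{equation}\label{curl}
\curl j_F=-12\pi i\,\Phi(F^2-F,F).
\end{equation}
In particular, the Hall field of a projection is a gradient.

\begin{lemma}\label{transgression}
Let $W\in\A$ be a partial isometry, and put $E_0=W^*W$ and $E_1=WW^*$.
Then $j_{E_1}-j_{E_0}=-\nabla\psi_W$, where
\[
\psi_W=-4\pi i\Bigl(\Phi(E_1,E_1,W,W^*)-\Phi(E_0,E_0,W^*,W)+\tfrac12\Phi(W,W^*,W,W^*)\Bigr).
\]
\end{lemma}
\begin{proof}
By (\ref{stokes3}) and the cyclic symmetry, $-\nabla$ maps the three terms in the bracket to
\begin{gather*}
\Phi(E_1,E_1,E_1)-\Phi(E_1,W,W^*),\qquad -\Phi(E_0,E_0,E_0)+\Phi(E_0,W^*,W),\\
\Phi(E_1,W,W^*)-\Phi(E_0,W^*,W).
\end{gather*}
Their sum is $\Phi(E_1,E_1,E_1)-\Phi(E_0,E_0,E_0)$.
\end{proof}

\subsection{Index of a line defect}
\label{sec:2.3}
Let $\ell$ be an oriented line.
Choose positively oriented Euclidean coordinates $(x_1,x_2,x_3)$ in which $\ell$ is the $x_3$-axis, and let $\Lambda$ be the indicator function of $\{x_3\geq0\}$.
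Let $F\in\A$ be self-adjoint with $F^2-F\in\A_\ell$.

Let $M$ be the space of smooth functions on $\R$ that vanish at $0$ and $1$.
Each $m\in M$ is divisible by $s^2-s$, so $m(F)\in\A_\ell$ by Lemma~\ref{calculus}.
In particular $u=\exp(-2\pi iF)$ satisfies $u-1\in\A_\ell$, and $[\Lambda,u]$ is trace class by (L1)--(L3).
We define
\begin{equation}\label{defind}
\Ind(F)=\Tr(u^*\Lambda u-\Lambda)=-\ind(\Lambda u\Lambda+1-\Lambda)\in\Z.
\end{equation}
The second equality holds for any projection and unitary with trace class commutator \cite{ASS94}.
Note that $\Ind(F)=0$ if $F$ is a projection.

\begin{proposition}\label{period}
Let $C_r$ be the counterclockwise circle $x_1^2+x_2^2=r^2$, $x_3=0$. Then
\[
\Ind(F)=\lim_{r\to\infty}\oint_{C_r}j_F\cdot dx.
\]
\end{proposition}
\begin{proof}
Let $\lambda(y)=\int_{x_3<y_3}\rho(x)\,dx$.
The flux of $[y,z]$ through the plane $x_3=0$ is $\lambda(z)-\lambda(y)$.
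For $m\in M$, the operator $m(F)[\lambda,F]$ is trace class by (L1)--(L3). Call its trace $\mathcal J(m)$.
We apply Stokes' theorem and integrate (\ref{curl}) term by term, which (\ref{decay}) allows.
This gives
\begin{equation}\label{flux}
\lim_{r\to\infty}\oint_{C_r}j_F\cdot dx=12\pi i\,\mathcal J(s^2-s).
\end{equation}

As in the planar theory of edge currents \cite{EG02}, $\mathcal J(m)$ depends only on $\int_0^1m$.
To see this, note that Duhamel's formula and the cyclicity of the trace give
$\Tr(m(F)[\lambda,e^{itF}])=it\Tr(e^{itF}m(F)[\lambda,F])$.
By Fourier inversion,
\begin{equation}\label{duhamel}
\Tr\bigl(m(F)[\lambda,g(F)]\bigr)=\mathcal J(mg')\qquad(m\in M,\ g\in C^\infty(\R)).
\end{equation}
Suppose that $m\in M$ and $\int_0^1m=0$.
Then $m$ has a primitive vanishing to second order at $0$ and $1$, which we write as $m_1m_2$ with $m_1,m_2\in M$.
The operator $[\lambda,m_1(F)m_2(F)]$ is trace class with zero diagonal.
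The Leibniz rule and (\ref{duhamel}) give $0=\mathcal J(m_1'm_2+m_1m_2')=\mathcal J(m)$.
Hence $\mathcal J(m)=c_F\int_0^1m$ on $M$ for a constant $c_F$, and (\ref{flux}) equals $-2\pi ic_F$.

Put $v=u-1$.
Since $\Tr[\Lambda,v]=0$, we have $\Ind(F)=\Tr(v^*[\Lambda,v])$.
The operators $(\lambda-\Lambda)v$ and $v(\lambda-\Lambda)$ are trace class.
Replacing $\Lambda$ by $\lambda$ therefore changes this trace by $\Tr((\lambda-\Lambda)[v,v^*])=0$.
Now (\ref{duhamel}) gives $\Ind(F)=-2\pi i\,\mathcal J(1-e^{-2\pi is})=-2\pi ic_F$.
\end{proof}

\subsection{Projections that differ near a plane}
\label{sec:2.4}
If $X=-X$, an {\em inversion} is a self-adjoint unitary $I$ that maps the fibre over $x$ onto the fibre over $-x$.
For $A\in\A$ we put
\begin{equation}\label{deftau}
\tau(A)=\sum_{x\in X}\tr\,(IA)(x,x).
\end{equation}
The operator $IA$ need not be trace class.
The sum nevertheless converges absolutely, because it involves only the entries $A(-x,x)$.
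The double sum for $\tau(AB)$ also converges absolutely, since $|x+y|+|x-y|\geq|x|+|y|$.
Exchanging the two summations gives
\begin{equation}\label{twisted}
\tau(AB)=\tau(IBI\cdot A)\qquad(A,B\in\A).
\end{equation}

The next proposition is a relative, real-space version of two facts about planar insulators.
The Chern number is an integer, and its parity is determined by inversion eigenvalues \cite{HPB11,TZMV12}.
For the use of compressed half-plane functions, compare \cite{Ki06,LT23}.

\begin{proposition}\label{planar}
Let $n$ be a unit vector and $\Sigma=n^\perp$.
Let $E_0,E_1\in\A$ be projections with $E_1-E_0\in\A_\Sigma$. Then
\[
c(E_1,E_0):=\int_\R(j_{E_1}-j_{E_0})(tn)\cdot n\,dt
\]
is an integer.
If $E_0$ and $E_1$ commute with an inversion, then
\[
c(E_1,E_0)-2\tau(E_1-E_0)\in2\Z.
\]
\end{proposition}
\begin{proof}
{\em Step 1: reduction to an on-site $E_0$.}
On $\HH\oplus\HH$ consider the self-adjoint unitary
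\[
Z=\begin{pmatrix}E_0&1-E_0\\1-E_0&E_0\end{pmatrix}
\]
and the projections $G_i=E_i\oplus(1-E_0)$.
Then $e:=ZG_0Z=1\oplus0$ is on-site, and $E:=ZG_1Z$ satisfies $E-e\in\A_\Sigma$.
By Lemma~\ref{transgression},
\[
(j_E-j_e)-(j_{E_1}-j_{E_0})=-\nabla(\psi_{ZG_1}-\psi_{ZG_0}).
\]
By (\ref{decay}), the function $\psi_{ZG_1}-\psi_{ZG_0}$ tends to zero at both ends of the line $\R n$.
Hence $c(E_1,E_0)=c(E,e)=:c$.
In the symmetric case we write $I$ for $I\oplus I$, which commutes with $Z$, $E$ and $e$.
Then (\ref{twisted}) gives $\tau(E-e)=\tau(E_1-E_0)$.
Only $x=0$ can contribute to $\tau(e)$, so $\tau(e)\in\Z$.
It remains to prove that $c\in\Z$ and, in the symmetric case, that $c-2\tau(E)\in2\Z$.

{\em Step 2: integrality.}
Choose coordinates with $n=(1,0,0)$, and let $\ell$ and $\ell'$ be the $x_3$-axis and the $x_2$-axis.
For $i=2,3$, choose a function $\lambda_i$ equal to $1$ on $\{x_i>0\}$ and to $0$ on $\{x_i<0\}$.
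On the plane $x_i=0$ we choose it so that $\lambda_i(-x)=1-\lambda_i(x)$, with $\lambda_i(x)\in\{0,1\}$ for $x\neq0$.
Put $a=E\lambda_2E$ and $b=E\lambda_3E$.
Since $[\lambda_i,E]=[\lambda_i,E-e]$, we have $[\lambda_2,E]\in\A_\ell$ and $[\lambda_3,E]\in\A_{\ell'}$.
It follows that $a^2-a\in\A_\ell$ and $b^2-b\in\A_{\ell'}$.

The operator $a$ agrees with $E$ on $\{x_2>0\}$ and with $0$ on $\{x_2<0\}$.
On $\{x_1\neq0\}$, both $a$ and $E$ agree with on-site operators.
By (\ref{decay}), $\oint_{C_r}j_a\cdot dx$ differs by $o(1)$ from the integral of $j_E$ over the upper half of $C_r$.
As $j_E$ is a gradient, this half circle may be replaced by the segment from $rn$ to $-rn$.
Proposition~\ref{period} gives $\Ind(a)=-c$. Thus $c\in\Z$.

{\em Step 3: parity.}
The operators $[a,b]=E[[\lambda_2,E],[\lambda_3,E]]E$ and $(a^2-a)(b^2-b)$ are compact by (L1) and (L2).
So $a$ and $b$ commute in the Calkin algebra of the range of $E$, and their joint spectrum lies in the boundary of the square $[0,1]^2$.
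Let $u=e^{-2\pi ia}$.
Since $u-1=E(u-1)\in\A_\ell$, the operator $\Lambda u\Lambda+1-\Lambda$ is a compact perturbation of $1+b(u-1)$.
On the boundary of the square, the two functions
\[
1+t(e^{-2\pi is}-1)\qquad\text{and}\qquad s+it-\tfrac{1+i}2
\]
of $(s,t)$ vanish nowhere and have winding number one.
Hence $T=a+ib-\frac{1+i}2E$ is Fredholm on the range of $E$, and $\ind T=-\Ind(a)=c$ by (\ref{defind}).

The choice of $\lambda_2$ and $\lambda_3$ gives $ITI=-T$.
Since $T$ has closed range, there is a smooth function $g$ equal to $1/s$ on the non-zero spectrum of $T^*T$.
Put $T^+=g(T^*T)T^*\in\A$.
Then $K_1=E-T^+T$ and $K_2=E-TT^+$ are the projections onto the kernels of $T$ and $T^*$ in the range of $E$.
They have finite rank and commute with $I$.
By (\ref{twisted}), $\tau(T^+T)=-\tau(TT^+)$. Therefore
\[
2\tau(E)=\Tr(IK_1)+\Tr(IK_2)\equiv\operatorname{rank}K_1-\operatorname{rank}K_2=c\pmod 2.\qedhere
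\]
\end{proof}

\section{Face and Corner Correspondence}
\label{sec:3}
We now fix a projection $P\in\A$, the Fermi projection of the bulk.
We attach a number to each of its faces and an index to each corner, and compare them.
All operators act on the whole of $\HH$.
The vacuum is represented by the Hamiltonian $1$, whose Fermi projection is $0$.

\subsection{Conductance of an insulating face}
\label{sec:3.1}
By (\ref{curl}) there is a real function $\phi$ with $\nabla\phi=-j_P$.
We fix one and call it the {\em bulk potential}.

\begin{definition}\label{defsigma}
An {\em insulating face} with outward unit normal $n$ is a projection $Q\in\A$ that agrees with $P$ on $\{x\cdot n<0\}$ and with $0$ on $\{x\cdot n>0\}$.
Its {\em conductance} is
\begin{equation}\label{sigma}
\sigma(Q)=\int_0^\infty j_Q(tn)\cdot n\,dt+\int_{-\infty}^0(j_Q-j_P)(tn)\cdot n\,dt-\phi(0).
\end{equation}
\end{definition}

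The integrals converge absolutely by (\ref{decay}).
The constant $\phi(0)$ is common to all faces and will be normalized in Sect.~\ref{sec:4}.
Translating the plane $x\cdot n=0$ does not change the class of insulating faces.

A {\em face Hamiltonian} for a self-adjoint $H\in\A$ is a self-adjoint $H'\in\A$ that agrees with $H$ on $\{x\cdot n<0\}$ and with $1$ on $\{x\cdot n>0\}$.
If $\chi$ is the indicator function of the first half-space, this means that
\[
H'=\chi H\chi+1-\chi+B
\]
with an arbitrary self-adjoint boundary term $B\in\A_{n^\perp}$.
If $H$ and $H'$ are invertible, then $h(H')$ is an insulating face of $P=h(H)$ by Lemma~\ref{calculus}.
By Lemma~\ref{mobility}, the same holds almost surely if $H$ and $H'$ have mobility gaps and $B$ is supported in a fixed slab.

\begin{lemma}\label{jump}
For an insulating face $Q$ there is a function $\phi_Q$ with $\nabla\phi_Q=-j_Q$ such that, for every $N$,
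\begin{align*}
|\phi_Q(x)|&\leq C_N\jx^{1/2}(1+|x\cdot n|)^{-N}&&(x\cdot n\geq0),\\
|\phi_Q(x)-\phi(x)-\sigma(Q)|&\leq C_N\jx^{1/2}(1+|x\cdot n|)^{-N}&&(x\cdot n\leq0).
\end{align*}
\end{lemma}
\begin{proof}
Take any $\phi_Q$ with $\nabla\phi_Q=-j_Q$.
By (\ref{decay}), $\phi_Q(x+tn)$ converges as $t\to\infty$.
The limit is independent of $x$, because $j_Q(x+tn)\to0$ locally uniformly in $x$.
We normalize it to be zero.
In the same way, $(\phi_Q-\phi)(x-tn)$ has a limit independent of $x$.
Taking $x=0$ shows that this limit is (\ref{sigma}).
The estimates follow by integrating (\ref{decay}) along the rays $x\pm tn$, $t\geq0$.
\end{proof}

In particular, for a given function $\phi$, the number $\sigma(Q)$ does not depend on the choice of the origin.

\begin{remark}
The number $\sigma(Q)$ depends only on Fermi projections.
It corresponds to the Chern--Simons part of the surface Hall response in \cite{OTVS17}.
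We make no claim about the full linear response, which contains further terms.
\end{remark}

\subsection{Corner index}
\label{sec:3.2}
Take an oriented line $\ell$ and coordinates as in Sect.~\ref{sec:2.3}, and let $\arg$ be the polar angle around $\ell$.
For an opening angle $\zeta\in(0,2\pi)$ and for $0<2\delta<\min(\zeta,2\pi-\zeta)$, consider the open sectors
\begin{align*}
\Omega_1&=\{|\arg|<\delta\},&\Omega&=\{0<\arg<\zeta\},\\
\Omega_2&=\{|\arg-\zeta|<\delta\},&\Omega'&=\{\zeta<\arg<2\pi\}.
\end{align*}
The sample occupies $\Omega$.
Let $n_1$ and $n_2$ be its outward normals along $\arg=0$ and $\arg=\zeta$.

\begin{definition}\label{defjoin}
Let $Q_1$ and $Q_2$ be insulating faces with normals $n_1$ and $n_2$.
A self-adjoint $F\in\A$ {\em joins} $Q_1$ to $Q_2$ if it agrees with $Q_1$, $P$, $Q_2$ and $0$ on $\Omega_1$, $\Omega$, $\Omega_2$ and $\Omega'$, respectively.
Then $F^2-F\in\A_\ell$ by (L1), and we call $\Ind(F)$ the {\em corner index}.
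\end{definition}

Such an $F$ always exists.
Let $\chi_i$ be the indicator function of $\{x\cdot n_i<0\}$, and put
\begin{equation}\label{join}
F=\chi_\Omega P\chi_\Omega+\sum_{i=1,2}\chi_{\Omega_i}(Q_i-\chi_iP\chi_i)\chi_{\Omega_i}.
\end{equation}
The $i$-th summand lies in the ideal of the $i$-th boundary half-plane, so it agrees with $0$ on the three sectors other than $\Omega_i$.
On $\Omega_i$ we have $\chi_\Omega=\chi_i$.
Hence (\ref{join}) joins $Q_1$ to $Q_2$.

For Hamiltonians, $F$ arises as follows.

\begin{assumption}[Gapped faces]\label{gap}
The operator $H\in\A$ is self-adjoint and invertible, and $H_1$, $H_2$ are invertible face Hamiltonians for $H$ with normals $n_1$, $n_2$.
The corner Hamiltonian $H_\Omega\in\A$ is self-adjoint and agrees with $H_1$, $H$, $H_2$ and $1$ on $\Omega_1$, $\Omega$, $\Omega_2$ and $\Omega'$, respectively.
\end{assumption}

Let $\Delta\ni0$ be an open interval disjoint from the spectra of $H$, $H_1$, $H_2$ and $1$.
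Let $f$ be a smooth real function equal to $1$ on the left, and to $0$ on the right, of a compact subinterval of $\Delta$.
By Lemma~\ref{calculus}, $f(H_\Omega)$ joins $h(H_1)$ to $h(H_2)$, with $P=h(H)$.

\subsection{Correspondence}
\label{sec:3.3}
We can now prove the central result.

\begin{theorem}\label{main}
Let $P\in\A$ be a projection.
\begin{itemize}
\item[(1)] If $F$ joins an insulating face $Q_1$ to an insulating face $Q_2$, then
\[
\Ind(F)=\sigma(Q_2)-\sigma(Q_1).
\]
\item[(2)] The conductances of any two insulating faces of $P$ differ by an integer, whatever their normals are.
\item[(3)] Under Assumption~\ref{gap} with $P=h(H)$, we have
\[
\Ind(f(H_\Omega))=\sigma(h(H_2))-\sigma(h(H_1)).
\]
If this number is not zero, the spectrum of $H_\Omega$ contains $\Delta$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Cut $C_r$ at the points $p_1,\dots,p_4$ with angles $-\delta/2$, $\delta/2$, $\zeta-\delta/2$ and $\zeta+\delta/2$.
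The four arcs lie in $\Omega_1$, $\Omega$, $\Omega_2$ and $\Omega'$.
Each is at distance at least $r\sin(\delta/2)$ from the complement of its sector.
By (\ref{decay}), we may replace $j_F$ on them by $j_{Q_1}$, $j_P$, $j_{Q_2}$ and $0$, with an error $O(r^{-N})$ for every $N$. Hence
\begin{align*}
\oint_{C_r}j_F\cdot dx={}&\bigl(\phi_{Q_1}(p_1)-\phi_{Q_1}(p_2)\bigr)+\bigl(\phi(p_2)-\phi(p_3)\bigr)\\
&+\bigl(\phi_{Q_2}(p_3)-\phi_{Q_2}(p_4)\bigr)+o(1).
\end{align*}
We have $p_1\cdot n_1=p_4\cdot n_2=r\sin(\delta/2)$ and $p_2\cdot n_1=p_3\cdot n_2=-r\sin(\delta/2)$.
By Lemma~\ref{jump}, $\phi_{Q_1}(p_1)$ and $\phi_{Q_2}(p_4)$ tend to zero, while
\[
\phi_{Q_1}(p_2)-\phi(p_2)\to\sigma(Q_1),\qquad\phi_{Q_2}(p_3)-\phi(p_3)\to\sigma(Q_2).
\]
Proposition~\ref{period} now gives the formula.

(2) Let $Q$ and $Q'$ have normals $n$ and $n'$.
If $n'\neq\pm n$, their half-spaces intersect in a sector, and we apply (1) to (\ref{join}).
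If $n'=n$, then $\sigma(Q)-\sigma(Q')=c(Q,Q')$, which is an integer by Proposition~\ref{planar}.

Let $n'=-n$.
Put $\mu_\pm(x)=\bigl((1\pm\sgn(x\cdot n))/2\bigr)^{1/2}$, and define an on-site isometry $J\colon\HH\to\HH\oplus\HH$ by $J\varphi=(\mu_-\varphi,\mu_+\varphi)$.
The projections $Q\oplus Q'$ and $JPJ^*$ agree on both sides of $n^\perp$.
Their Hall fields are $j_Q+j_{Q'}$ and $j_P$.
By (\ref{sigma}),
\begin{equation}\label{opposite}
\sigma(Q)-\sigma(Q')=\int_\R(j_Q+j_{Q'}-j_P)(tn)\cdot n\,dt=c(Q\oplus Q',JPJ^*).
\end{equation}
This is an integer by Proposition~\ref{planar}.

(3) The formula is a case of (1).
Suppose that some point of $\Delta$ lies outside the spectrum of $H_\Omega$.
Then $f$ can be chosen so that $f(H_\Omega)$ is a projection, and the index is zero.
\end{proof}

\begin{remark}\label{compare}
Consider the setting of \cite{Ha18}.
There $X=\Z^3$, $\ell$ is the third axis, and $H$ is translation invariant.
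The operators $H_1$, $H_2$ and $H_\Omega$ are the compressions $H^\alpha$, $H^\beta$ and $H^{\alpha,\beta}$, extended by $1$.
If the symbol of $H$ is smooth, the gap condition of \cite{Ha18} implies Assumption~\ref{gap}.

Let $t\in\T$ correspond to the translation by $(0,0,1)$.
The unitary $u=\exp(-2\pi if(H_\Omega))$ becomes a loop $u(t)=\sum_mu_mt^m$.
Since $u-1\in\A_\ell$, the loop $u(t)-1$ is smooth in the trace norm. By (\ref{defind}),
\[
\Ind(f(H_\Omega))=\sum_{m\neq0}m\Tr(u_m^*u_m)=\frac1{2\pi i}\int_\T\Tr(u^*du).
\]
This is the winding number of $\det u(t)$, which equals the spectral flow of $\{H^{\alpha,\beta}(t)\}_{t\in\T}$ (see \cite{Ph96} and \cite[Sect.~2.2]{Ha18}).
Thus, for all slopes $\alpha<\beta$, both sides of (\ref{hayashi}) correspond to the integer
\[
\sigma(h(H^\beta))-\sigma(h(H^\alpha)).
\]
A merely continuous symbol can be replaced by any sufficiently close smooth one, since this changes neither the gap condition nor the spectral flow.
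\end{remark}

\begin{corollary}\label{deloc}
Let $H$ be a random Hamiltonian.
Let $H_1$, $H_2$ and $H_\Omega$ be its compressions to $\{x\cdot n_1<0\}$, $\{x\cdot n_2<0\}$ and $\Omega$, extended by $1$.
Suppose that $H$, $H_1$ and $H_2$ have mobility gaps, and that $\sigma(h(H_1))\neq\sigma(h(H_2))$ with positive probability.
Then $H_\Omega$ has no mobility gap.
\end{corollary}
\begin{proof}
Otherwise, by Lemma~\ref{mobility}, the projection $h(H_\Omega)$ would almost surely join $h(H_1)$ to $h(H_2)$.
Its index is zero, which contradicts Theorem~\ref{main}~(1).
\end{proof}

\section{Bulk Formulas}
\label{sec:4}
By Theorem~\ref{main}~(2), the conductances of all insulating faces define one element of $\R/\Z$.
We now compute this element from the bulk alone, first for crystals and then for systems with a symmetry.

\subsection{Chern--Simons formula}
\label{sec:4.1}
Suppose that $X$ and $P$ are invariant under a lattice $\Gamma\subset\R^3$ of translations.
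The faces are not assumed to be periodic.
Let $\xi_1,\dots,\xi_m$ represent $X/\Gamma$, and let $\T^3$ be the Brillouin torus, oriented by $dk_1\,dk_2\,dk_3$.
Periodic elements $A\in\A$ correspond to smooth maps $\T^3\to\End(V^m)$ through
\[
A(k)_{pq}=\sum_{\gamma\in\Gamma}A(\xi_p+\gamma,\xi_q)e^{ik\cdot\gamma}.
\]
The range of $P(k)$ is the {\em Bloch bundle}.
The positions of the sites enter through the diagonal $1$-form $\Theta=i\operatorname{diag}(\xi_p\cdot dk)$.

Suppose that the Bloch bundle is trivial, and let $e$ be a constant diagonal projection of the same rank.
A {\em frame} is a smooth map $W\colon\T^3\to\End(V^m)$ with $W^*W=e$ and $WW^*=P$.
Its Berry connection and Chern--Simons invariant are
\[
\mathfrak a=W^*(d+\Theta)W,\qquad
\theta(W)=\frac1{4\pi}\int_{\T^3}\tr\Bigl(\mathfrak a\,d\mathfrak a+\frac23\mathfrak a^3\Bigr).
\]
We use the standard transformation law.
If $G$ is a smooth map into the unitary group of the range of $e$, then
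\begin{equation}\label{gauge}
\theta(WG)-\theta(W)=-\frac1{12\pi}\int_{\T^3}\tr(G^{-1}dG)^3\in2\pi\Z,
\end{equation}
and maps into $SU(2)$ give every element of $2\pi\Z$.
We write $\theta\in\R/2\pi\Z$ for the class of $\theta(W)$.
Up to the sign convention for $k$, it is the axion angle of \cite{QHZ08,EMV09,OTVS17}.

\begin{theorem}\label{CS}
Let $P\in\A$ be a periodic projection.
\begin{itemize}
\item[(1)] If $P$ has two insulating faces with linearly independent normals, then its Bloch bundle is trivial.
\item[(2)] Suppose that the Bloch bundle is trivial. Then $\phi$ is periodic.
If $\phi$ is normalized to have mean zero, every insulating face satisfies
\[
\sigma(Q)\equiv\frac{\theta}{2\pi}\pmod\Z.
\]
\item[(3)] Suppose in addition that the Bloch bundle has rank at least two, and that $P=h(H)$ with $H\in\A$ self-adjoint and invertible.
For every unit vector $n$ and every $s\in\theta/2\pi+\Z$, there is an invertible face Hamiltonian $H'$ with normal $n$ and $\sigma(h(H'))=s$.
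\end{itemize}
\end{theorem}

Part (1) extends the vanishing of the weak invariants in \cite{Ha18} to arbitrary faces.

\begin{proof}[Proof of Theorem~\ref{CS} (1)]
Let $D=d+[\Theta,\cdot\,]$, with the graded commutator.
It is a derivation with $D^2=0$.
The operator with kernel $(y-x)_aA(x,y)$ has symbol $iD_aA$.
The integral of $[x_0,\dots,x_k]$ over $\R^3$ is $\frac12(x_1-x_0)\times(x_2-x_1)$ for $k=2$, and $\frac16\det(x_1-x_0,x_2-x_1,x_3-x_2)$ for $k=3$.
The trace per unit volume of a periodic $A$ is $(2\pi)^{-3}\int\tr A(k)\,d^3k$.
Writing $\Av$ for the mean of a periodic field, we obtain, for $v\in\R^3$,
\begin{align}
\Av\Phi(A_0,A_1,A_2)\cdot v&=\frac{-1}{16\pi^3}\int_{\T^3}\tr(A_0\,DA_1\,DA_2)\wedge(v\cdot dk),\label{mean2}\\
\Av\Phi(A_0,A_1,A_2,A_3)&=\frac{-i}{48\pi^3}\int_{\T^3}\tr(A_0\,DA_1\,DA_2\,DA_3).\label{mean3}
\end{align}
The form $\tr(P\,DP\,DP)$ is the trace of the curvature of the connection $P(d+\Theta)$.
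By (\ref{mean2}) and Poincar\'e duality, the vector $w=\Av j_P$ vanishes exactly when the real first Chern class of the Bloch bundle does.
The cohomology of $\T^3$ is torsion free, and complex vector bundles on a three-dimensional complex are classified by their rank and first Chern class.
So $w=0$ if and only if the Bloch bundle is trivial.

For $\gamma\in\Gamma$, the function $\phi(x+\gamma)-\phi(x)$ is constant, and averaging shows that it equals $-w\cdot\gamma$.
Thus $\phi(x)+w\cdot x$ is periodic.
If there is an insulating face with normal $n$, the two estimates of Lemma~\ref{jump} give $\phi(x)=O(\jx^{1/2})$ on $n^\perp$.
Hence $w$ is parallel to $n$.
Two independent normals force $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CS} (2)]
Since $w=0$, the potential $\phi$ is periodic.
By Theorem~\ref{main}~(2), it suffices to compute $\sigma$ for one insulating face.
Let $W$ be a frame and let $\chi$ be the indicator function of $\{x\cdot n<0\}$.
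Then $W\chi$ is a partial isometry whose initial projection $e\chi$ is on-site.
Its final projection $Q_W=W\chi W^*$ is an insulating face.
We claim that
\begin{equation}\label{model}
\sigma(Q_W)=\theta(W)/2\pi.
\end{equation}

By Lemma~\ref{transgression}, $\nabla\psi_{W\chi}=-j_{Q_W}$ and $\nabla\psi_W=-j_P$.
By (\ref{decay}), $\psi_{W\chi}(tn)\to0$ as $t\to\infty$, so $\psi_{W\chi}=\phi_{Q_W}$.
Also $(\psi_{W\chi}-\psi_W)(tn)\to0$ as $t\to-\infty$.
Since $\psi_W$ is periodic, $\psi_W=\phi+\Av\psi_W$.
Lemma~\ref{jump} therefore gives $\sigma(Q_W)=\Av\psi_W$.
By (\ref{mean3}) and $De=0$,
\[
\Av\psi_W=-\frac1{12\pi^2}\int_{\T^3}\Bigl(\tr(P\,DP\,DW\,DW^*)+\frac12\tr(W\,DW^*\,DW\,DW^*)\Bigr).
\]
Put $\omega=W^*DW=-(DW^*)W$.
Then $D\omega=DW^*\,DW$ and $P\,DP=W\omega W^*+W\,DW^*$. Consequently
\begin{align*}
\tr(W\,DW^*\,DW\,DW^*)&=-\tr(\omega\,D\omega),\\
\tr(P\,DP\,DW\,DW^*)&=-\tr(\omega^3)-\tr(\omega\,D\omega),
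\end{align*}
and so
\[
\Av\psi_W=\frac1{8\pi^2}\int_{\T^3}\tr\Bigl(\omega\,D\omega+\frac23\omega^3\Bigr).
\]
Finally, $\mathfrak a=\omega+e\Theta$, where $e\Theta$ is closed and has square zero. Expanding gives
\[
\tr\Bigl(\mathfrak a\,d\mathfrak a+\frac23\mathfrak a^3\Bigr)
=\tr\Bigl(\omega\,d\omega+2\Theta\omega^2+\frac23\omega^3\Bigr)+\tr(\Theta\,d\omega).
\]
The first term on the right is $\tr(\omega\,D\omega+\frac23\omega^3)$, and the second is exact.
This proves (\ref{model}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CS} (3)]
By (\ref{gauge}) there is a frame with $\theta(W)=2\pi s$.
Put $Q=Q_W$ and
\[
K=\chi|H|\chi+1-\chi,\qquad H'=(1-Q)K(1-Q)-QKQ.
\]
The operator $K$ is local, positive and invertible.
Hence $H'$ is invertible and $h(H')=Q$.
It agrees with $(1-P)|H|(1-P)-P|H|P=H$ on $\{x\cdot n<0\}$, and with $1$ on $\{x\cdot n>0\}$.
By (\ref{model}), $\sigma(h(H'))=s$.
\end{proof}

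\subsection{Parity formula}
\label{sec:4.2}
We return to a general projection $P\in\A$.
Let $g$ be a Euclidean isometry with $gX=X$, and let $g_0$ be its linear part.
A {\em symmetry} of $P$ over $g$ is a unitary or antiunitary operator $U$ that commutes with $P$ and maps the fibre over each $x$ onto the fibre over $gx$.
Put $\varepsilon(U)=\det g_0$ if $U$ is unitary, and $\varepsilon(U)=-\det g_0$ otherwise.
We call $U$ {\em odd} if $\varepsilon(U)=-1$.
Inversions, reflections, glides and rotoinversions are odd.
So is time reversal composed with a rotation, a screw motion or a translation.

Conjugation by $U$ maps $\A_S$ onto $\A_{gS}$.
Area vectors transform by $(\det g_0)g_0$, and an antiunitary operator conjugates the coefficients of the purely imaginary field $\Phi(F,F,F)$.
Since $\rho$ is radial, it follows that
\[
j_{UFU^{-1}}(gx)=\varepsilon(U)\,g_0\,j_F(x).
\]
In particular, $\phi\circ g-\varepsilon(U)\phi$ is constant.
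If $Q$ is an insulating face with normal $n$, then $UQU^{-1}$ is one with normal $g_0n$, and $\phi_{UQU^{-1}}\circ g=\varepsilon(U)\phi_Q$.
Lemma~\ref{jump} gives
\begin{equation}\label{equivariance}
\sigma(UQU^{-1})=\varepsilon(U)\sigma(Q)\qquad\text{provided that }\phi\circ g=\varepsilon(U)\phi.
\end{equation}
For an odd symmetry, exactly one bulk potential satisfies this proviso.
A periodic potential of mean zero satisfies it for every symmetry, as one sees by averaging over large balls.

\begin{theorem}\label{symm}
Let $U$ be an odd symmetry of a projection $P\in\A$ that has an insulating face.
Normalize $\phi$ by $\phi\circ g=-\phi$.
\begin{itemize}
\item[(1)] For every insulating face $Q$, the number $2\sigma(Q)$ is an integer. Its class $\nu(P,U)\in\Z/2$ does not depend on $Q$.
\item[(2)] Let $Q_0,\dots,Q_m$ be insulating faces with $Q_m=UQ_0U^{-1}$, and let $F_i$ join $Q_{i-1}$ to $Q_i$ along an oriented line $\ell_i$. Then
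\[
\sum_{i=1}^m\Ind(F_i)\equiv\nu(P,U)\pmod2.
\]
\item[(3)] If $P$ is periodic with trivial Bloch bundle, then $\theta\equiv\pi\nu(P,U)\pmod{2\pi}$.
\item[(4)] If $U=I$ is an inversion, then $2\tau(P)$ is an integer and
\[
\nu(P,I)\equiv2\tau(P)=2\sum_{x\in X}\tr\,(IP)(x,x)\pmod2.
\]
\end{itemize}
\end{theorem}
\begin{proof}
By (\ref{equivariance}), $2\sigma(Q)=\sigma(Q)-\sigma(UQU^{-1})$.
Both assertions of (1) now follow from Theorem~\ref{main}~(2).
By Theorem~\ref{main}~(1), the sum in (2) equals $\sigma(Q_m)-\sigma(Q_0)=-2\sigma(Q_0)$.
In (3) the two normalizations of $\phi$ coincide, so Theorem~\ref{CS}~(2) applies.

For (4), let $Q'=IQI$, and let $J$ be as in (\ref{opposite}).
On $\HH\oplus\HH$ consider the inversion
\[
I'=\begin{pmatrix}0&I\\I&0\end{pmatrix},
\]
with its functional $\tau'$ defined by (\ref{deftau}).
It commutes with $Q\oplus Q'$.
It also commutes with $JPJ^*$, since $I'J=JI$.
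We have $\tau'(Q\oplus Q')=0$, because $I'(Q\oplus Q')$ is off-diagonal.
We have $\tau'(JPJ^*)=\tau(P)$, because $J$ is an on-site isometry.
By (\ref{opposite}) and Proposition~\ref{planar},
\[
2\sigma(Q)=c(Q\oplus Q',JPJ^*)\in-2\tau(P)+2\Z.\qedhere
\]
\end{proof}

\begin{remark}
Suppose that $X=\Z^3$, that $P$ is translation invariant, and that $(I\varphi)(x)=I_0\varphi(-x)$.
Then $\tau(P)$ is the sum of the Fourier coefficients of $\tr(I_0P(k))$ over $2\Z^3$, so
\begin{equation}\label{TRIM}
\tau(P)=\frac18\sum_{k\in\{0,\pi\}^3}\tr(I_0P(k)).
\end{equation}
Parts (2) and (4) thus extend the parity-eigenvalue criterion for chiral corner states of \cite{TTM20,Ha25}.
The shape and the boundary conditions are now arbitrary, and $\tau(P)$ replaces the parity eigenvalues when the bulk is not periodic.
\end{remark}

Consider now a sample shaped like a polyhedron or a polygonal prism, not necessarily convex.
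A {\em gapped termination} of $H$ assigns to each face $\mathsf f$ an invertible face Hamiltonian $H_{\mathsf f}$ with the outward normal of $\mathsf f$.
For adjacent faces, let $\Ind(\mathsf f,\mathsf f')$ be the index of any operator joining $h(H_{\mathsf f})$ to $h(H_{\mathsf f'})$.
Here the common line is oriented so that $\mathsf f$ is the first face in Definition~\ref{defjoin}.

\begin{corollary}\label{poly}
Let $H\in\A$ be periodic, self-adjoint and invertible, with trivial Bloch bundle of rank at least two.
Let a finite group $\mathcal G$ act projectively by symmetries that commute with $H$ and preserve the sample.
For every $\mathcal G$-equivariant gapped termination there is a function $s$ on the set of faces such that
\[
\Ind(\mathsf f,\mathsf f')=s(\mathsf f')-s(\mathsf f),\qquad
s(\mathsf f)\in\frac\theta{2\pi}+\Z,\qquad
s(g\mathsf f)=\varepsilon(g)s(\mathsf f)\quad(g\in\mathcal G).
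\]
If $\mathcal G$ permutes the faces freely, every function $s$ with the last two properties arises in this way.
\end{corollary}
\begin{proof}
Take $\phi$ of mean zero and put $s(\mathsf f)=\sigma(h(H_{\mathsf f}))$.
The three properties are Theorem~\ref{main}~(1), Theorem~\ref{CS}~(2) and (\ref{equivariance}).
For the converse, choose one face in each orbit and realize the prescribed value on it by Theorem~\ref{CS}~(3).
Transport these face Hamiltonians by $\mathcal G$.
This is consistent because the action is free, and (\ref{equivariance}) gives the prescribed values on the other faces.
\end{proof}

\begin{example}
Let $\mathsf s_1,\mathsf s_2,\mathsf s_3$ be the Pauli matrices.
On $l^2(\Z^3;\C^2\otimes\C^2)$ consider the lattice Dirac Hamiltonian
\[
H(k)=\sum_{a=1}^3\sin k_a\;\mathsf s_a\otimes\mathsf s_1+\Bigl(2-\sum_{a=1}^3\cos k_a\Bigr)1\otimes\mathsf s_3.
\]
The four matrices anticommute and their coefficients have no common zero.
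So $H$ is invertible, and its Bloch bundle has rank two.
It commutes with time reversal, which is $i\mathsf s_2\otimes1$ composed with complex conjugation.
Hence $j_P=-j_P=0$, and the Bloch bundle is trivial.

The operator $H$ also commutes with the inversion given by $I_0=1\otimes\mathsf s_3$.
In (\ref{TRIM}), the point $k=0$ contributes $2$ and each of the other seven points contributes $-2$.
Thus $\tau(P)=-3/2$, and Theorem~\ref{symm} gives $\nu(P,I)=1$ and $\theta=\pi$.

By Theorem~\ref{CS}, the conductances of the gapped faces in any given direction, rational or not, are exactly the numbers in $\frac12+\Z$.
By Corollary~\ref{poly}, every centrally symmetric convex polyhedron has inversion-symmetric gapped terminations.
For each of them, the corner indices along any path from a face to the opposite face have an odd sum.
Every such path therefore crosses a gapless corner.
\end{example}

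\end{document}
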